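\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Span}{span}
\newcommand{\SWSP}{\Sigma^{[r]}{\wedge}^{[d]}\Sigma\Pi^{[\delta]}}
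\newcommand{\SWSsP}{\Sigma^{[r]}{\wedge}^{[d]}\Sigma^{[s]}\Pi^{[\delta]}}

\title{Identity Testing and Reconstruction for Depth-4\\ Powering Circuits with Smaller Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $\SWSsP$ circuit computes a linear combination of $r$ $d$-th powers of $s$-sparse polynomials of degree at most $\delta$ in $n$ variables. Shpilka and Tal gave polynomial-size hitting sets for these circuits when $d+1\ge(r-1)^2$, and a deterministic polynomial-time reconstruction algorithm when $d\ge(r+1)^4\delta$.

We give a deterministic polynomial-time reconstruction algorithm for
\[
d\ \ge\ 5r^2\min\{r,\delta\}.
\]
Thus $d\ge5r^3$ suffices whatever the bottom degree is, and for constant $\delta$ reconstruction works at the same quadratic threshold as identity testing.

We also construct hitting sets below that threshold, where the powers may be linearly dependent. The first has size $(2nd\delta)^{O(\delta\log(2\delta\lceil r^2/d\rceil))}$. For constant $\delta$ this is polynomial when $d\ge\epsilon r^2$, for any fixed $\epsilon>0$. The second, in characteristic zero, has size $(nr)^{O(\log d)}2^{O(d)}$ for constant $\delta$. They improve Forbes's bound $(nd)^{O(\delta\log r)}$ for large and for small $d$, respectively.

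The proofs rest on Wronskian estimates that describe the relations among powers when relations exist, and on a procedure that finds a high-degree derivative of the input with a small space of partial derivatives.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Two basic algorithmic problems concern an arithmetic circuit that is accessible only through its values. In \emph{polynomial identity testing} (PIT) one looks for a small explicit \emph{hitting set}, a set of points on which no nonzero polynomial of the class vanishes. In \emph{reconstruction} one has to recover the circuit. Deterministic polynomial-time algorithms for these problems are not known even at depth four, and most positive results at that depth assume a bounded top fan-in.

This paper is about depth-$4$ powering circuits. They compute polynomials
\begin{equation}\label{eq:model}
f(\vx)=\alpha_1f_1(\vx)^d+\cdots+\alpha_rf_r(\vx)^d,
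\end{equation}
where each $f_i\in\F[x_1,\dots,x_n]$ has degree at most $\delta$ and at most $s$ monomials. The class is denoted $\SWSsP$, and we omit $s$ when the sparsity is unrestricted. For $\delta=1$ these are Waring decompositions, and the case $\delta=2$ arises in the method of moments for Gaussian mixtures \cite{GKS20,BHKX22}.

Shpilka and Tal \cite{ST26} solved both problems for unbounded $r$, provided that $d$ is large. Their starting point is the ABC theorem for function fields, by which high powers are linearly independent, even over polynomial coefficients of small degree. Their conditions on $d$ are the ones needed for this independence. We show that much can still be done when independence fails.

\subsection{Our Results}

Throughout, $p$ is the characteristic of $\F$. When $\F$ is too small, evaluation points are taken from an extension field.

The hitting set of \cite{ST26} requires $d+1\ge(r-1)^2$. Our first construction works for every $d$, and its exponent depends logarithmically on the factor by which this condition is missed.

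\begin{theorem}\label{thm:pit-high}
Let $p=0$ or $p>d\delta$. The $n$-variate $\SWSP$ circuits have an explicit hitting set of size
\[
(2nd\delta)^{O\left(\delta\log\left(2\delta\lceil r^2/d\rceil\right)\right)}.
\]
\end{theorem}

For constant $\delta$ the size is polynomial when $d\ge\epsilon r^2$, for any fixed $\epsilon>0$, and the exponent is $o(\log r)$ when $d=r^{2-o(1)}$. The second construction is for the other end of the range.

\begin{theorem}\label{thm:pit-low}
Let $p=0$ and $D=d\delta\ge2$. The $n$-variate $\SWSP$ circuits have an explicit hitting set of size
\[
(nr)^{O(\delta\log D)}\cdot2^{O(\delta D)}.
\]
Moreover, for any $D\ge2$, the $\Sigma^{[r]}\Pi\Sigma\Pi^{[\delta]}$ circuits whose top product gates have degree at most $D$ have an explicit hitting set of size $(nr2^D)^{O(\delta\log D)}$.
\end{theorem}

For constant $\delta\ge2$, $r=\mathrm{poly}(n)$ and $d=O(\log n)$ this gives size $n^{O(\log d)}$. The best earlier bound that we know in this range is the trivial one, $n^{O(d)}$.

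Our main result is on reconstruction.

\begin{theorem}\label{thm:rec}
Suppose that $d\ge5r^2\min\{r,\delta\}$. There is a deterministic algorithm that, given $n,r,d,s,\delta$ and black-box access to a polynomial computed by a $\SWSsP$ circuit, outputs such a circuit for it.
\begin{enumerate}
\item Over $\Q$ it runs in time $\mathrm{poly}(n,s,d,\delta,B)$, where $B$ is the bit complexity of the circuit.
\item Over a finite field of characteristic $p>2d\delta$ it runs in time $\mathrm{poly}(n,s,d,\delta,p,\log|\F|)$.
\end{enumerate}
The output consists of the nonzero summands of \eqref{eq:model}, after proportional summands have been combined.
\end{theorem}

The condition in \cite{ST26} is $d\ge(r+1)^4\delta$. Theorem~\ref{thm:rec} gains a factor of order $r^2$ for every $\delta$, and it removes the dependence on $\delta$ once $\delta\ge r$. To our knowledge it is the first polynomial-time algorithm for this model whose condition on $d$ can be stated in terms of $r$ alone.

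\paragraph{What remains open.}
The summands cannot always be recovered when $d=(r-1)^2$. Over a field with $k$ distinct $k$-th roots of unity, and with $r=k+1$, this is shown by the identity
\[
\frac1k\sum_{\omega^k=1}(1+\omega x^k)^{k^2}=\sum_{j=0}^k\binom{k^2}{kj}(x^j)^{k^2},
\]
of a classical type (see \cite{NS79}). So the best general condition one can hope for is $d\ge Cr^2$. We reach it for bounded $\delta$, and for large $\delta$ a factor of $r$ remains. We also do not obtain polynomial-size hitting sets for all $d$. For $r^\epsilon\le d\le r^{2-\epsilon}$ our exponent is of order $\log r$, as in earlier work.

\subsection{Prior Work and Related Models}

\subsubsection{Polynomial Identity Testing}

Bhardwaj, Lakhani, Mukhopadhyay, Saptharishi, Shastri and Sinhababu \cite{BLM26} recently gave polynomial-size hitting sets, in characteristic zero, for polynomials with a low-dimensional space of partial derivatives. This settles the case $\delta=1$. It does not directly cover $\delta=2$, since the derivatives of the $d$-th power of a single quadratic form can span a space of dimension at least $\binom{n+d-1}{d}$.

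For general $\delta$, Forbes \cite{For15} obtained hitting sets of size $(nd)^{O(\delta\log r)}$. He used Kayal's shifted partial derivatives \cite{Kay12} to show that $f$ has a monomial in $O(\delta\log r)$ variables. Shpilka and Tal \cite{ST26} obtained polynomial size for $d+1\ge(r-1)^2$ from the ABC theorem in the form of \cite{VW03}. Kaplan, Shpilka and Tal \cite{KST26} extended this to many other classes of inner polynomials, with the same threshold. Below the threshold they use closure properties of the inner class, which for sparse polynomials means expanding the powers.

\subsubsection{Reconstruction}

The algorithms of Garg, Kayal and Saha \cite{GKS20} and of Bafna, Hsieh, Kothari and Xu \cite{BHKX22} allow $r$ to be much larger than $d$. They are randomized and assume a non-degenerate input. In the worst case, the best previous results are those of \cite{ST26,KST26}. Both need $d$ to be at least $(r+1)^4\delta$ for polynomial time. A second algorithm in \cite{KST26} assumes $d>(r+1)^4r\delta'$, where $\delta'$ bounds the individual degrees, and has an overhead of $n^{O(r)}$. Theorem~\ref{thm:rec} covers both ranges without this overhead.

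Differential equations with low-degree coefficients were applied to sums of powers by Kayal, Koiran, Pecatte and Saha \cite{KKPS15} for lower bounds, and by Garc\'ia-Marco, Koiran and Pecatte \cite{GKP17} for reconstruction. The algebra of linear maps that we use to separate summands is modelled on the adjoint algebra of \cite{GKS20}.

\subsection{Proof Overview}

\paragraph{Hitting sets for large exponents.}
Restrict the $f_i$ to a suitable line. When $d<r^2$ their powers may satisfy relations, but we show that only about $r^2/d$ of these relations are independent. If $f$ vanishes to high order along the line, then its shifted partial derivatives are controlled by these relations. We can therefore run Forbes's argument with the number of relations in place of the number of summands.

\paragraph{Hitting sets for small exponents.}
Let $f$ be homogeneous of degree $D$. We show that some nonzero derivative of $f$ has degree above $D/(4\delta)$ and a small space of partial derivatives. To find it we follow a space of derivatives of $f$. At each step, either differentiation in a few directions expands the space considerably, or these directions account for all first derivatives of half of it. Too many expansions would contradict the form of $f$. The hitting set of \cite{BLM26} then contains a point at which $f$ vanishes to order less than $D(1-\frac1{4\delta})$. We pass to the lowest-degree part of $f$ at that point and repeat $O(\delta\log D)$ times.

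\paragraph{Reconstruction in the univariate case.}
In \cite{ST26}, a low-degree differential operator that annihilates $f$ is shown to annihilate every summand. Without a condition relating $d$ and $\delta$ this fails, because some of the $f_i$ may share most of their factors. We prove instead that such operators respect a nontrivial partition of the summands. We compute the linear maps that preserve all low-degree differential relations, and use an eigenspace of one of them to split $f$ into two subsums. In each subsum we remove the common factor and recurse. This works for $d\ge5r^3$.

For $d\ge5r^2\delta$ we use an operator of order $2r$ rather than $r$, which lowers the degree of its coefficients from about $r^2\delta$ to $2r\delta$. Trading order for degree is familiar in computer algebra \cite{CJKS13}. The kernel now contains the summands, but possibly also unrelated polynomials. A second round of linear algebra eliminates those.

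\paragraph{Multivariate reconstruction.}
We follow \cite{ST26,KST26}. We restrict $f$ to lines through a common point and use the values at that point to match the summands found on different lines.

\subsection{Organization}

Section~\ref{sec:prelim} contains the Wronskian estimates and the other tools. The hitting sets are in Section~\ref{sec:pit}. Sections~\ref{sec:uni} and~\ref{sec:multi} treat univariate and multivariate reconstruction.

\section{Preliminaries}\label{sec:prelim}

We write $[r]=\{1,\dots,r\}$. Polynomials are \emph{non-associate} if they are nonzero and no two are proportional. The representation \eqref{eq:model} is \emph{reduced} if the $f_i$ are non-associate and all $\alpha_i\ne0$. Combining terms makes any representation reduced.

Let $P_\ell$ be the space of univariate polynomials of degree at most $\ell$, and let $\nabla=d/dx$. We write $\cD_{k,\ell}$ for the space of operators $\sum_{j=0}^kQ_j\nabla^j$ with all $Q_j\in P_\ell$. The \emph{degree} of a rational function is the larger of the degrees of its numerator and denominator in lowest terms. If $g$ is a polynomial of degree at most $\delta$ in any number of variables, and $\Delta$ is a partial derivative of order at most $k\le d$, then the product rule gives
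\begin{equation}\label{eq:leibniz}
\Delta(g^d)=q\cdot g^{d-k}\quad\text{with}\quad\deg q\le k\delta.
\end{equation}

\subsection{Wronskians}

The Wronskian of $g_1,\dots,g_m$ is $W(g_1,\dots,g_m)=\det(\nabla^{i-1}g_j)_{i,j\in[m]}$. We use the following standard criterion; see, for example, \cite{GK16,ST26}.

\begin{theorem}\label{thm:wronskian}
Let $p=0$ or $p>A$. Polynomials in $P_A$ are linearly dependent over $\F$ if and only if their Wronskian is zero.
\end{theorem}

In particular, a nonzero operator of order $k$ with coefficients in $\F(x)$ has at most $k$ linearly independent solutions in $P_A$. The next count of zeros is the argument behind the ABC theorem for several summands \cite{Vol85,BM86} and the subspace designs of \cite{GK16}.

\begin{lemma}\label{lem:zeros}
Let $\F$ be algebraically closed, with $p=0$ or $p>A$. Let $Y\subseteq P_A$ be a subspace of dimension $m\le e$. For $z\in\F$ and $j\ge1$ put $Y_{z,j}=\{g\in Y:\ord_zg\ge je\}$. Then
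\[
(e-m)\sum_{z,j}\dim Y_{z,j}\le mA.
\]
\end{lemma}

\begin{proof}
The Wronskian of a basis of $Y$ is nonzero and has degree at most $mA$. A change of basis multiplies it by a scalar. For a given $z$, choose a basis compatible with the chain $Y\supseteq Y_{z,1}\supseteq Y_{z,2}\supseteq\cdots$. The column of a basis element in $Y_{z,j}$ is divisible by $(x-z)^{j(e-m)}$. So the Wronskian vanishes at $z$ to order at least $(e-m)\sum_j\dim Y_{z,j}$. Now sum over $z$.
\end{proof}

\subsection{Relations Among Powers}

In this subsection $f_1,\dots,f_r\in P_\delta$ are non-associate, $e\ge1$, $\lambda\ge0$, and $p=0$ or $p>e\delta+\lambda$. A \emph{relation} is a tuple $(q_1,\dots,q_r)\in P_\lambda^r$ with $\sum_iq_if_i^e=0$. For nonempty $S\subseteq[r]$ put
\[
w_S=\gcd(f_i:i\in S),\qquad H(S)=\max_{i\in S}\deg f_i-\deg w_S.
\]
Then $H(S)=0$ if $|S|=1$, and $H(S)\ge1$ otherwise.

In the proofs of the two lemmas below we may assume that $\F$ is algebraically closed and that every $f_i$ has degree exactly $\delta$. To see this, choose $z$ that is not a root of any $f_i$, and replace $f_i$ by $x^\delta f_i(z+1/x)$ and $q_i$ by $x^\lambda q_i(z+1/x)$. This is a linear change of variables in the associated binary forms of degrees $\delta$ and $\lambda$, so it preserves relations and non-associateness. It also preserves $H(S)$, which equals $\delta$ minus the degree of the gcd of the forms indexed by $S$.

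\begin{lemma}[Few relations]\label{lem:count}
The space of relations has dimension at most $2\delta r^2(\lambda+1)^2/e$.
\end{lemma}

\begin{proof}
Let $N=r(\lambda+1)$, and let $R$ be the dimension in question. We use induction on $\delta$. If $\delta=0$ then $r\le1$ and $R=0$. Let $\delta\ge1$. Since $R\le N$, we may assume that $e>N$.

For $z\in\F$ and $j\ge1$, let $S_{z,j}=\{i:\ord_zf_i\ge j\}$ and $N_{z,j}=|S_{z,j}|(\lambda+1)$. Then $\sum_{z,j}N_{z,j}=N\delta$. Let $R_{z,j}$ be the dimension of the relations supported on $S_{z,j}$. The induction hypothesis for the polynomials $f_i/(x-z)$, $i\in S_{z,j}$, gives
\[
e\sum_{z,j}R_{z,j}\le2(\delta-1)\sum_{z,j}N_{z,j}^2\le2(\delta-1)\delta N^2.
\]
The space $Y=\sum_iP_\lambda f_i^e\subseteq P_{e\delta+\lambda}$ has dimension $N-R$, and $\dim Y_{z,j}\ge N_{z,j}-R_{z,j}$. By Lemma~\ref{lem:zeros},
\[
(e-N)\Big(N\delta-\sum_{z,j}R_{z,j}\Big)\le(N-R)(e\delta+\lambda).
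\]
Hence $Re\delta\le e\sum_{z,j}R_{z,j}+N^2\delta+N\lambda\le2\delta^2N^2$.
\end{proof}

\begin{lemma}[Relations split]\label{lem:split}
Suppose that $r\ge2$ and
\[
(e-r)H([r])>(r-1)(\lambda+r\delta).
\]
Then there is a set $\emptyset\ne S\subsetneq[r]$ such that every relation satisfies $\sum_{i\in S}q_if_i^e=0$.
\end{lemma}

\begin{proof}
Put $\mu=\lambda+r\delta$. Define the cost of a partition of $[r]$ as the sum of $(e-r)H(S)+\mu$ over its parts $S$. Among the partitions of least cost, fix one with the fewest parts. The partition into singletons costs $r\mu$, and by hypothesis the partition with one part costs more. So our partition has at least two parts. We show that each of them has the required property.

Given a relation, put $G_S=\sum_{i\in S}q_if_i^e$ for each part $S$. This polynomial lies in $P_{e\delta+\lambda}$ and is divisible by $w_S^e$. Suppose that some $G_S$ is nonzero. The nonzero ones sum to zero, so they contain a minimal linearly dependent family $G_{S_1},\dots,G_{S_t}$, with $t\ge2$. Let $Y$ be its span, of dimension $t-1$, and let $S'=S_1\cup\dots\cup S_t$.

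Any $t-1$ members of the family are independent. So $\dim Y_{z,j}$ is at least the number of $c\in[t]$ with $\ord_zw_{S_c}\ge j$, except that we lose $1$ when this number is $t$. The exception occurs exactly when $\ord_zw_{S'}\ge j$. Therefore
\[
\sum_{z,j}\dim Y_{z,j}\ge\sum_c\deg w_{S_c}-\deg w_{S'}=(t-1)\delta+H(S')-\sum_cH(S_c).
\]
By Lemma~\ref{lem:zeros}, $e-r$ times this quantity is at most $(t-1)(e\delta+\lambda)$. Equivalently,
\[
(e-r)\Big(H(S')-\sum_cH(S_c)\Big)\le(t-1)\mu.
\]
So merging $S_1,\dots,S_t$ does not increase the cost. This contradicts the choice of the partition.
\end{proof}

As a special case we recover independence statements of the usual kind.

\begin{corollary}\label{cor:indep}
\leavevmode
\begin{enumerate}
\item If $e-r>(r-1)(\lambda+r\delta)$, then the only relation is zero.
\item Let $p=0$ or $p>d\delta$. If $d>r^2$, then $f_1^d,\dots,f_r^d$ are linearly independent. Hence, if $d>4r^2$, a univariate polynomial has at most one reduced representation with at most $r$ terms and all $f_i\in P_\delta$, in the sense that the set of summands is unique.
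\end{enumerate}
\end{corollary}

\begin{proof}
Take a nonzero relation of minimal support and discard the other indices. At least two indices remain. In the first case Lemma~\ref{lem:split} applies and gives a nonzero relation of smaller support, a contradiction. In the second case, first divide the $f_i$ by their gcd. The lemma then applies with $e=d$, $\lambda=0$ and degree bound $H([r])$. For uniqueness, subtract two representations and combine proportional terms.
\end{proof}

\subsection{Restrictions to Lines}\label{sec:lines}

The following construction combines ideas from \cite{ST26,KST26}. Let \eqref{eq:model} be reduced. Let $\cI\subseteq\F^n$ be a finite set on which the evaluation vectors of the $f_i$ are nonzero and pairwise non-proportional. Let $\gamma$ be a polynomial curve of degree less than $|\cI|$ through the points of $\cI$, and fix $\Gamma\subseteq\F$ of size $2r^2d\delta|\cI|$. An upper bound on the number of summands may be used for $r$. For $\sigma,\tau\in\Gamma$ define the line
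\[
\Lambda_{\sigma,\tau}(t)=\gamma(\sigma)+t\big(\gamma(\tau)-\gamma(\sigma)\big).
\]
Call $(\sigma,\tau)$ \emph{good} if the values $\alpha_if_i(\gamma(\sigma))^d$ are nonzero and distinct, and the polynomials $f_i\circ\Lambda_{\sigma,\tau}$ are non-associate.

\begin{lemma}\label{lem:lines}
For some $\sigma\in\Gamma$ there are at least $\delta|\cI|$ good pairs $(\sigma,\tau)$.
\end{lemma}

\begin{proof}
The polynomials $g_i=f_i\circ\gamma$ are non-associate and have degree less than $\delta|\cI|$. So the $g_i$ and the differences $\alpha_ig_i^d-\alpha_jg_j^d$ are nonzero, and they have at most $r^2d\delta|\cI|$ roots in total. Choose $\sigma\in\Gamma$ that is none of these roots. If the restrictions of $f_i$ and $f_j$ to $\Lambda_{\sigma,\tau}$ are proportional, then $\tau$ is a root of the nonzero polynomial $g_i(\sigma)g_j-g_j(\sigma)g_i$. This excludes at most $\binom r2\delta|\cI|$ values of $\tau$.
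\end{proof}

\subsection{Known Hitting Sets and Algorithms}

Let $\partial^*g$ denote the span of all partial derivatives of $g$, including $g$ itself.

\begin{theorem}[{\cite{BLM26}}]\label{thm:low-partials}
Let $p=0$. There is an explicit hitting set of size $O(nD\rho^2)$ for the $n$-variate polynomials $g$ with $\deg g\le D$ and $\dim\partial^*g\le\rho$.
\end{theorem}

The result is stated in \cite{BLM26} as an explicit curve of degree $O(n\rho^2)$ on which no such nonzero $g$ vanishes. Taking enough points on the curve gives the form above.

\begin{theorem}[{\cite{KS01}}]\label{thm:sparse}
Over $\Q$, or over a finite field whose size exceeds a suitable polynomial in $n,s,\delta$, one can construct in polynomial time a set $\cI$ of $\mathrm{poly}(n,s,\delta)$ points with the following property. Every $s$-sparse $n$-variate polynomial of degree at most $\delta$ can be recovered from its values on $\cI$ in deterministic polynomial time.
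\end{theorem}

Finally, univariate polynomials can be factored deterministically in polynomial time over $\Q$ \cite{LLL82}, and in time polynomial in the degree, $p$ and $\log|\F|$ over a finite field \cite{GS92}.

\section{Hitting Sets for Sums of Powers with Any Exponent}\label{sec:pit}

\subsection{Large Exponents}

Let $k$ be the least positive integer such that
\begin{equation}\label{eq:k}
2^k>32k^3\delta^4r^2/d,
\end{equation}
and put $m=18k\delta$. Note that $k=O(\log(2\delta\lceil r^2/d\rceil))$.

\begin{theorem}\label{thm:support}
Let $p=0$ or $p>d\delta$, and let $f\ne0$ be as in \eqref{eq:model}. Let $\Lambda(t)$ be a line on which the $f_i$ are non-associate. Then there is a set $S\subseteq[n]$ with $|S|<2m$ such that $f(\Lambda(t)+\vy)$ remains nonzero when all $y_j$ with $j\notin S$ are set to zero.
\end{theorem}

\begin{proof}
We may assume that $\F$ is infinite. Take a minimal set $S$ for which the restriction is nonzero, and suppose that $|S|\ge2m$. By minimality, the restriction is divisible by $\prod_{j\in S}y_j$. In particular $d\delta\ge2m$, so $d\ge2k$.

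Keep $m$ of the variables in $S$ and call them $\vy=(y_1,\dots,y_m)$. Replace the others by scalar multiples of a new variable $z$, chosen so that the polynomial stays nonzero. We obtain
\[
G(t,\vy,z)=\sum_i\alpha_ig_i(t,\vy,z)^d\ne0,\qquad y_1\cdots y_mz^m\mid G,
\]
where $\deg g_i\le\delta$ and $g_i(t,\mathbf 0,0)=f_i(\Lambda(t))$. Put $\ell=m\delta$. Let $X$ be the $\F$-span of the polynomials $\vy^\beta\partial_JG$, where $|\beta|\le\ell$, $J\subseteq[m]$ has size $k$, and $\partial_J=\prod_{j\in J}\partial/\partial y_j$.

\emph{Lower bound.} This is the count of \cite{Kay12,For15}. Let $\vy^a$ be the leading monomial of $G$ as a polynomial over $\F[t,z]$. All its exponents lie between $1$ and $d\delta$, so they are nonzero in $\F$. Hence the leading monomial of $\vy^\beta\partial_JG$ is $\vy^{a+\beta}/\prod_{j\in J}y_j$. These monomials are distinct for the pairs $(J,\beta)$ in which $\beta$ is supported outside $J$. Thus
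\begin{equation}\label{eq:lower}
\dim X\ge\binom mk\binom{m-k+\ell}{\ell}\ge(18\delta)^k\binom{m-k+\ell}{\ell}.
\end{equation}

\emph{Upper bound.} Let $Z$ be the space of tuples $(h_1,\dots,h_r)$ of polynomials such that
\[
\deg_th_i\le k\delta,\quad\deg_zh_i\le k\delta,\quad\deg_{\vy}h_i\le\ell+k\delta,\quad z^m\ \Big|\ \sum_ih_ig_i^{d-k}.
\]
By \eqref{eq:leibniz}, every element of $X$ equals $\sum_ih_ig_i^{d-k}$ for some tuple in $Z$. So $\dim X\le\dim Z$.

Fix a monomial order on the variables $\vy,z$. For a nonzero tuple in $Z$, let $\vy^\beta z^j$ be the least monomial that occurs in it, and let $(q_1(t),\dots,q_r(t))$ be its coefficient. The coefficient of this monomial in $\sum_ih_ig_i^{d-k}$ is $\sum_iq_i(t)f_i(\Lambda(t))^{d-k}$. It vanishes, because $j\le k\delta<m$. So $(q_i)$ is a relation with $e=d-k$ and $\lambda=k\delta$. Filtering $Z$ by the least monomial and applying Lemma~\ref{lem:count}, we get
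\begin{equation}\label{eq:upper}
\dim X\le(k\delta+1)\binom{m+\ell+k\delta}{m}\frac{2\delta r^2(k\delta+1)^2}{d-k}\le\frac{32k^3\delta^4r^2}{d}\binom{m+\ell+k\delta}{m}.
\end{equation}

Changing one parameter of the binomial coefficient at a time gives
\[
\frac{\binom{m+\ell+k\delta}{m}}{\binom{m-k+\ell}{\ell}}\le\Big(1+\frac m\ell\Big)^{k\delta}\Big(1+\frac{\ell}{m-k}\Big)^k\le3^k(1+2\delta)^k\le(9\delta)^k.
\]
With \eqref{eq:lower} and \eqref{eq:upper} this yields $2^k\le32k^3\delta^4r^2/d$, contradicting \eqref{eq:k}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pit-high}]
Let $\cI$ consist of the vectors of $n$ nonnegative integers with sum at most $\delta$. It has at most $(n+1)^\delta$ points. By Newton interpolation, no nonzero polynomial of degree at most $\delta$ vanishes on $\cI$. So Lemma~\ref{lem:lines} applies to a reduced representation of $f$, and one of the $|\Gamma|^2$ lines $\Lambda_{\sigma,\tau}$ satisfies the hypothesis of Theorem~\ref{thm:support}.

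For each of these lines and each $S\subseteq[n]$ with $|S|<2m$, take the points $\Lambda_{\sigma,\tau}(t)+\vy$ in which $\vy$ is supported on $S$, and $t$ and the $y_j$, $j\in S$, range over $d\delta+1$ fixed field elements. Since $\deg f\le d\delta$, this is a hitting set. Its size is at most
\[
\big(2r^2d\delta(n+1)^\delta\big)^2\,(n+1)^{2m}\,(d\delta+1)^{2m}.
\]
As $r^2\le2^kd$ by \eqref{eq:k}, this is $(2nd\delta)^{O(k\delta)}$.
\end{proof}

\subsection{Small Exponents}

In this subsection $p=0$. Let $X$ be a space of polynomials and $E\subseteq\F^n$ a subspace. We write $\partial^j_EX$ for the span of all $\partial_{\vv_1}\cdots\partial_{\vv_j}g$ with $\vv_1,\dots,\vv_j\in E$ and $g\in X$. We omit $E$ when $E=\F^n$, and we omit $j$ when $j=1$.

The only property of the circuit that we use is a bound on the \emph{affine projections of partials}, a measure introduced in \cite{GKS20}.

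\begin{definition}
Let $R\ge1$. A polynomial $f$ is \emph{$(R,\delta)$-thin} if, for all $m,M\ge0$ and every affine map $\pi:\F^M\to\F^n$,
\[
\dim\{g\circ\pi:g\in\partial^mf\}\le R\binom{M+\delta m}{\delta m}.
\]
\end{definition}

\begin{claim}\label{cla:thin}
A $\SWSP$ circuit computes an $(r,\delta)$-thin polynomial. A $\Sigma^{[r]}\Pi\Sigma\Pi^{[\delta]}$ circuit whose top product gates have degree at most $D$ computes an $(r2^D,\delta)$-thin polynomial. If $f$ is $(R,\delta)$-thin, then so are its translates and its lowest and highest nonzero homogeneous components.
\end{claim}

\begin{proof}
A derivative of order $m$ of $f_i^d$ is $f_i^{\max(d-m,0)}$ times a polynomial of degree at most $\delta m$. This proves the first statement. A product of degree at most $D$ has at most $D$ nonconstant factors. A derivative of order $m$ of it is a combination of its at most $2^D$ subproducts, with coefficients of degree at most $\delta m$. This proves the second statement.

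Thinness is preserved by translations and by nonzero scalings of $f$ and of $\vx$. If the lowest component of $f$ has degree $j$, then it is the value at $\epsilon=0$ of $\epsilon^{-j}f(\epsilon\vx)$, which is a polynomial in $\epsilon$. For fixed $m$ and $\pi$, thinness says that certain minors vanish. They vanish for every $\epsilon\ne0$, and so also for $\epsilon=0$. For the highest component use $\epsilon^{\deg f}f(\vx/\epsilon)$.
\end{proof}

The next claim rests on a standard property of matrix spaces, which goes back to Flanders \cite{Fla62}.

\begin{claim}\label{cla:dichotomy}
Let $X\ne0$ be a finite-dimensional space of polynomials and let $N\ge1$ be an integer. There is a subspace $E'\subseteq\F^n$ of dimension at most $N$ for which one of the following holds.
\begin{enumerate}
\item $\dim\partial_{E'}X\ge\frac N2\dim X$.
\item Some subspace $X'\subseteq X$ with $\dim X'\ge\frac12\dim X$ satisfies $\partial X'\subseteq\partial_{E'}X$.
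\end{enumerate}
\end{claim}

\begin{proof}
Choose $\vv_1,\dots,\vv_N$ in turn, and put $Y_i=\sum_{j\le i}\partial_{\vv_j}X$. At step $i$, consider the maps
\[
\phi_{\vv}:X\to\F[\vx]/Y_{i-1},\qquad g\mapsto\partial_{\vv}g,
\]
and let $\vv_i$ maximize the rank of $\phi_{\vv}$. Let $E'$ be the span of the $\vv_i$. If the maximal rank is at least $\frac12\dim X$ at every step, then the first alternative holds.

Otherwise, at some step the map $\phi=\phi_{\vv_i}$ has rank $b<\frac12\dim X$. Let $X'=\ker\phi$. We claim that $\phi_{\vv}(X')\subseteq\operatorname{im}\phi$ for all $\vv$, which gives $\partial X'\subseteq Y_i\subseteq\partial_{E'}X$. Suppose that $g\in X'$ and $\phi_{\vv}(g)\notin\operatorname{im}\phi$. Choose $g_1,\dots,g_b$ with independent images under $\phi$. For all but finitely many $\epsilon$, the map $\phi+\epsilon\phi_{\vv}=\phi_{\vv_i+\epsilon\vv}$ sends $g_1,\dots,g_b,g/\epsilon$ to independent vectors. This contradicts the choice of $\vv_i$.
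\end{proof}

\begin{theorem}\label{thm:simple}
Let $f\ne0$ be homogeneous of degree $D\ge1$ and $(R,\delta)$-thin. Then there are $m>D/(4\delta)$ and a nonzero $g\in\partial^{D-m}f$ with $\dim\partial^*g\le200^DR^2$.
\end{theorem}

\begin{proof}
Let $N=\lceil60R^{2/D}\rceil$. We maintain integers $a\le m$, a subspace $E\subseteq\F^n$, and a nonzero space $X$ of homogeneous polynomials of degree $m$, such that
\begin{equation}\label{eq:invariant}
\partial^jX\subseteq\partial_E^{D-m+j}f\qquad\text{for all }0\le j\le a.
\end{equation}
Initially $a=0$, $m=D$, $E=0$ and $X=\F f$. While $a<m$, apply Claim~\ref{cla:dichotomy} to $X$ and replace $E$ by $E+E'$.
\begin{itemize}
\item In the first case, replace $X$ by $\partial_{E'}X$ and decrease $m$ by one. The invariant is preserved because $\partial^j\partial_{E'}X=\partial_{E'}\partial^jX$.
\item In the second case, replace $X$ by $X'$ and increase $a$ by one. The invariant is preserved because $X'\subseteq X$ and $\partial^{a+1}X'\subseteq\partial_{E'}\partial^aX$.
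\end{itemize}
The process stops after exactly $D$ steps, $D-m$ of the first kind and $m$ of the second. At that time
\[
\dim E\le ND\qquad\text{and}\qquad\dim X\ge N^{D-m}2^{-D}.
\]

By the binomial theorem, for every $j\ge0$,
\begin{equation}\label{eq:binom}
\binom{ND+j}{j}\le N^j\Big(1+\frac1N\Big)^{ND+j}\le3^D(N+1)^j.
\end{equation}
Take any nonzero $g\in X$. Since $a=m$, the invariant places all derivatives of $g$ in $\sum_{j\le D}\partial_E^jf$. Therefore
\[
\dim\partial^*g\le\binom{ND+D}{D}\le\big(3(N+1)\big)^D\le200^DR^2.
\]

It remains to bound $m$ from below. Consider the bilinear form $(\Delta,\Delta')\mapsto\Delta\Delta'f\in\F$. Here $\Delta$ ranges over the homogeneous constant-coefficient operators of order $D-m$ in the directions of $E$, and $\Delta'$ over those of order $m$ in all directions. Computing the rank of this form from either side shows that $\dim\partial_E^{D-m}f$ equals the dimension of the restriction of $\partial^mf$ to $E$. By \eqref{eq:invariant}, thinness and \eqref{eq:binom},
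\[
N^{D-m}2^{-D}\le\dim X\le\dim\partial_E^{D-m}f\le R\,3^D(2N)^{\delta m}.
\]
If $m\le D/(4\delta)$, this gives $N^{D/2}\le R\,(6\cdot2^{1/4})^D$. Then $N\le36\sqrt2\,R^{2/D}$, contrary to the choice of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pit-low}]
By Claim~\ref{cla:thin}, it suffices to hit the $(R,\delta)$-thin polynomials of degree at most $D$ with $(nR)^{O(\delta\log D)}2^{O(\delta D)}$ points. Let $D_j=D(1-\frac1{4\delta})^j$, and let $K=O(\delta\log D)$ be least with $D_K<1$. For $j<K$, let $\cH_j$ be the hitting set of Theorem~\ref{thm:low-partials} for degree $D$ and $\rho=\lceil200^{D_j}R^2\rceil$.

We show by downward induction on $j$ that every nonzero thin $f$ of degree at most $D_j$ is nonzero on $\Span\{\va_j,\dots,\va_{K-1}\}$ for some choice of points $\va_i\in\cH_i$. This is clear for constants, and so for $j=K$. If a homogeneous component of $f$ is nonzero on a linear subspace, then so is $f$. By Claim~\ref{cla:thin} we may therefore assume that $f$ is homogeneous, of degree $D'$ with $1\le D'\le D_j$.

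Let $g$ and $m$ be given by Theorem~\ref{thm:simple}, and choose $\va_j\in\cH_j$ with $g(\va_j)\ne0$. Then $f(\va_j+\vx)$ has a nonzero component of degree $D'-m\le D_{j+1}$. Its lowest component is thin and has degree at most $D_{j+1}$. By induction, that component is nonzero on some subspace $\Span\{\va_{j+1},\dots,\va_{K-1}\}$. Hence $f(\va_j+\vx)$ is nonzero on this subspace too, which completes the induction.

So the points $\sum_{j<K}t_j\va_j$, with $\va_j\in\cH_j$ and $t_j\in\{0,\dots,D\}$, form a hitting set. Since $\sum_jD_j\le4\delta D$, their number is at most
\[
\prod_{j<K}O\big(nD^2R^4\,200^{2D_j}\big)=(nR)^{O(\delta\log D)}\,2^{O(\delta D)}.\qedhere
\]
\end{proof}

\section{Reconstruction of Univariate Sums of Powers}\label{sec:uni}

In this section $d\ge5r^2\min\{r,\delta\}$, and $p=0$ or $p>2d\delta$. We are given the coefficients of a polynomial with a reduced representation
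\[
f=u_1+\dots+u_\rho,\qquad u_i=\alpha_if_i^d,\qquad f_i\in P_\delta,\qquad\rho\le r.
\]
The number $\rho$ is not known. By Corollary~\ref{cor:indep}, the $u_i$ are determined by $f$ and form a basis of $V=\Span\{u_1,\dots,u_\rho\}$. Until Section~\ref{sec:algorithm} we assume that $\rho\ge2$. Our goal is to compute a \emph{proper subsum}, that is, $\sum_{i\in S}u_i$ for some $\emptyset\ne S\subsetneq[\rho]$.

\subsection{Linear Maps That Preserve Differential Relations}

Let $U$ be a finite-dimensional space of polynomials, let $\cD=\cD_{k,\ell}$, and let $w$ be a nonzero polynomial. Define $\cA(U,\cD,w)$ to be the space of linear maps $T:U\to U$ such that, for all finite families $L_a\in\cD$ and $G_a\in U$,
\[
\sum_aL_a\big(G_a/w^d\big)=0\quad\Longrightarrow\quad\sum_aL_a\big(T(G_a)/w^d\big)=0.
\]
It is enough to impose this when the $G_a$ are a fixed basis of $U$. The tuples $(L_a)$ that satisfy the premise are then the solutions of a linear system. Each vector in a basis of these solutions imposes linear conditions on $T$. So a basis of $\cA(U,\cD,w)$ can be computed in polynomial time.

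For $U\subseteq V$, call $T:U\to U$ \emph{diagonal} if it is the restriction of a linear map $u_i\mapsto\tau_iu_i$ with $\tau_i\in\F$.

\begin{claim}\label{cla:diagonal}
Let $f\in U\subseteq V$. Given a diagonal map $T:U\to U$ that is not a scalar, we can compute a proper subsum of $f$.
\end{claim}

\begin{proof}
The $\tau_i$ are not all equal, and $Q(T)f=\sum_iQ(\tau_i)u_i$ for every polynomial $Q$. So the monic $Q$ of least degree with $Q(T)f=0$ has the distinct values of the $\tau_i$ as its roots, each of them simple. Compute $Q$, find a root $\tau$, and put $Q_1(y)=Q(y)/(y-\tau)$. Then
\[
Q_1(T)f/Q_1(\tau)=\sum_{i:\ \tau_i=\tau}u_i.\qedhere
\]
\end{proof}

\subsection{Arbitrary Bottom Degree}\label{sec:cubic}

Assume that $d\ge5r^3$. Let $w$ be the monic polynomial of largest degree with $w^d\mid f$. It can be read off from the factorization of $f$. For $h\in[\delta]$ define
\begin{align*}
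\cD^{(h)}&=\cD_{r,\,2r^2h},\\
U_h&=\big\{G\in P_{d\delta}:\ L(G/w^d)=0\text{ for all }L\in\cD^{(h)}\text{ with }L(f/w^d)=0\big\},\\
\cA_h&=\cA(U_h,\cD^{(h)},w).
\end{align*}
All of these can be computed from $f$, and $f\in U_h$.

For the analysis, let $w_0=\gcd(f_1,\dots,f_\rho)$, $g_i=f_i/w_0$ and $H=\max_i\deg g_i\in[\delta]$. We have $w=w_0w_1$ for a polynomial $w_1$. Since $w_1^d$ divides $\sum_i\alpha_ig_i^d\ne0$, we have $\deg w_1\le H$. Put $v_i=u_i/w^d=\alpha_i(g_i/w_1)^d$. By the product rule,
\begin{equation}\label{eq:v}
\nabla^jv_i\ \in\ P_{2rH}\cdot g_i^{d-r}w_1^{-d-r}\qquad(0\le j\le r).
\end{equation}

\begin{claim}\label{cla:sound}
If $h\ge H$, then $U_h\subseteq V$ and every $T\in\cA_h$ is diagonal.
\end{claim}

\begin{proof}
For nonempty $S\subseteq[\rho]$, consider the Wronskian of an unknown function and the $v_i$, $i\in S$. Divide the column of $v_i$ by $g_i^{d-r}w_1^{-d-r}$ and expand along the column of the unknown function. By \eqref{eq:v}, this gives an operator $L_S\in\cD_{r,2r^2H}\subseteq\cD^{(h)}$. Multiplying all arguments of a Wronskian by the same function multiplies the Wronskian by a power of that function. So for $G\in P_{d\delta}$, Theorem~\ref{thm:wronskian} gives
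\[
L_S(G/w^d)=0\iff G\in\Span\{u_i:i\in S\}.
\]
Taking $S=[\rho]$ shows that $U_h\subseteq V$.

Let $T\in\cA_h$, and let $c_i(G)$ be the coefficient of $u_i$ in $G\in U_h$. Taking $S=[\rho]\setminus\{i\}$ shows that $c_i(G)=0$ implies $c_i(T(G))=0$. Hence the linear functional $c_i\circ T$ on $U_h$ is a scalar multiple of $c_i$. This holds for every $i$, so $T$ is diagonal.
\end{proof}

\begin{claim}\label{cla:complete}
The space $\cA_H$ contains a map that is not a scalar.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:split} to $g_1,\dots,g_\rho\in P_H$, with $e=d-r$ and $\lambda=(2r^2+2r)H$. Its hypotheses hold, because $eH+\lambda\le2d\delta$ and
\[
(e-\rho)H\ge(d-2r)H>(r-1)(2r^2+3r)H\ge(\rho-1)(\lambda+\rho H).
\]
By \eqref{eq:v}, we obtain a set $\emptyset\ne S\subsetneq[\rho]$ such that, for all $L_1,\dots,L_\rho\in\cD^{(H)}$,
\begin{equation}\label{eq:split}
\sum_{i=1}^\rho L_i(v_i)=0\quad\Longrightarrow\quad\sum_{i\in S}L_i(v_i)=0.
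\end{equation}
Let $T:V\to V$ fix $u_i$ for $i\in S$ and send the other $u_i$ to zero. Expanding in the basis $u_1,\dots,u_\rho$ and using \eqref{eq:split}, we see that $T$ preserves every relation $\sum_aL_a(G_a/w^d)=0$ with $L_a\in\cD^{(H)}$ and $G_a\in V$. The conditions that define $U_H\subseteq V$ are relations of this form. So $T$ maps $U_H$ to itself, and its restriction belongs to $\cA_H$. The restriction is not a scalar, since $T(f)$ is a proper subsum of $f$.
\end{proof}

We do not know $H$. But by Claim~\ref{cla:complete}, the largest $h\in[\delta]$ for which $\cA_h$ contains a non-scalar map satisfies $h\ge H$. By Claim~\ref{cla:sound}, any such map is diagonal.

\subsection{Small Bottom Degree}\label{sec:quadratic}

Assume now that $d\ge5r^2\delta$. In this case we compute $V$ itself. The first step is to find a space of small dimension that contains it.

\begin{claim}\label{cla:U}
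If $L_1,\dots,L_\rho\in\cD_{2r,2r\delta}$ and $\sum_iL_i(u_i)=0$, then every $L_i(u_i)=0$. Moreover, some nonzero $L_0\in\cD_{2r,2r\delta}$ annihilates $f$.
\end{claim}

\begin{proof}
By \eqref{eq:leibniz}, $L_i(u_i)\in P_{4r\delta}\,f_i^{d-2r}$. The first statement follows from Corollary~\ref{cor:indep} with $e=d-2r$ and $\lambda=4r\delta$, because $d-3r>5r(r-1)\delta$ and $e\delta+\lambda\le2d\delta$. For the second, the map $L\mapsto L(f)$ has rank at most $r(4r\delta+1)$. This is less than $(2r+1)(2r\delta+1)=\dim\cD_{2r,2r\delta}$.
\end{proof}

Compute such an operator $L_0$, and let $U$ be its kernel in $P_{d\delta}$. Then $V\subseteq U$ and $\dim U\le2r$.

To single out $V$ we work with formal expressions $\sum_aL_a\otimes G_a$, where $L_a$ is a differential operator with coefficients in $\F(x)$, $G_a\in U$, and the tensor product is over $\F$. Operators act on these expressions by composition on the left. The \emph{value} of such an expression is $\sum_aL_a(G_a)$. For $j\ge1$ let
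\[
\cR_j=\Span_{\F(x)}\{\text{elements of }\cD_{j,\delta}\otimes U\text{ whose value is }0\}.
\]
All elements of $\cR_j$ have value zero. We have $\cR_j\subseteq\cR_{j+1}$, and $\nabla\cR_j\subseteq\cR_{j+1}$ because $\nabla\circ\cD_{j,\delta}\subseteq\cD_{j+1,\delta}$.

\begin{claim}\label{cla:V}
Let $L$ be an operator of order at most $r$ with coefficients in $\F(x)$. Then $L\otimes f\in\cR_r$ if and only if $L(u_i)=0$ for all $i$.
\end{claim}

\begin{proof}
The operator $f_i\nabla-df_i'$ annihilates $u_i$, so $(f_i\nabla-df_i')\otimes u_i\in\cR_1$. Dividing on the right by this operator shows that every $L$ of order at most $j$ satisfies
\begin{equation}\label{eq:reduce}
L\otimes u_i\equiv\frac{L(u_i)}{u_i}\otimes u_i\pmod{\cR_j}.
\end{equation}
Let $\cK_j=\{q\in\F(x)^\rho:\sum_iq_i\otimes u_i\in\cR_j\}$. By \eqref{eq:reduce}, it suffices to prove that $\cK_r=0$.

Every $q\in\cK_j$ satisfies $\sum_iq_iu_i=0$, so $\dim\cK_j<r$. The chain $\cK_r\subseteq\dots\subseteq\cK_{2r}$ therefore has $\cK_j=\cK_{j+1}$ for some $j$ with $r\le j<2r$. Applying $\nabla$ and then \eqref{eq:reduce} shows that this $\cK_j$ is closed under the map
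\[
\theta(q)=\big(q_i'+q_iu_i'/u_i\big)_{i\in[\rho]}.
\]
Suppose that $\cK_j\ne0$.

Extend $u_1,\dots,u_\rho$ to a basis of $U$. The expressions $\nabla^a\otimes G$, with $0\le a\le j$ and $G$ in this basis, give at most $4r^2$ coordinates. Order them so that $1\otimes u_1,\dots,1\otimes u_\rho$ come last. In these coordinates $\cR_j$ has a basis with entries in $P_\delta$. By Cramer's rule, every entry of its reduced row echelon basis has degree at most $4r^2\delta$. The rows whose pivots lie in the last $\rho$ coordinates form the reduced row echelon basis of $\cK_j$.

Let $q$ be one of these rows, with pivot $q_a=1$. The vector $\theta(q)\in\cK_j$ equals $u_a'/u_a$ at position $a$ and vanishes at the other pivots. Hence $\theta(q)=(u_a'/u_a)\,q$. Since $\sum_iq_iu_i=0$, there is $b\ne a$ with $q_b\ne0$. The equation at position $b$ says that $q_bu_b/u_a$ has derivative zero. This function has degree at most $4r^2\delta+d\delta<2d\delta$, so by our assumption on $p$ it is a nonzero constant. Thus $q_b$ is a scalar multiple of $(f_a/f_b)^d$. Its degree is then at least $d>4r^2\delta$, a contradiction.
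\end{proof}

\begin{corollary}\label{cor:V}
The space $V$ can be computed in polynomial time, and $\cA(V,\cD_{1,\delta},1)$ is the space of all diagonal maps on $V$.
\end{corollary}

\begin{proof}
A spanning set of $\cR_r$ is found by linear algebra over $\F$. By linear algebra over $\F(x)$, find a nonzero $L$ of least order with $L\otimes f\in\cR_r$. The Wronskian of $u_1,\dots,u_\rho$ and an unknown function is an operator of order $\rho$ that annihilates $V$. So by Claim~\ref{cla:V}, $L$ exists, has order at most $\rho$, and annihilates $V$. Its kernel in $P_{d\delta}$ is therefore $V$.

If $T\in\cA(V,\cD_{1,\delta},1)$, then $T(u_i)$ is annihilated by the first-order operator $f_i\nabla-df_i'$, and so $T(u_i)\in\F u_i$. Conversely, diagonal maps preserve all the relations, by the first statement of Claim~\ref{cla:U}.
\end{proof}

\subsection{The Univariate Algorithm}\label{sec:algorithm}

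\begin{algorithm}[ht]
\caption{\textsc{Decompose}$(f)$}\label{alg:uni}
\begin{algorithmic}[1]
\Require The coefficients of $f$, and $r,d,\delta$ with $d\ge5r^2\min\{r,\delta\}$.
\Ensure The reduced representation of $f$.
\State If $f=0$, return the empty list.
\State Compute the monic $w$ of largest degree with $w^d\mid f$.
\State If $f/w^d$ is a constant $\alpha$, return the single pair $(\alpha,w)$.\label{step:base}
\If{$r\le\delta$}
\State Find the largest $h\in[\delta]$ for which $\cA_h$ contains a non-scalar map $T$.
\Else
\State Compute $V$ and a non-scalar map $T\in\cA(V,\cD_{1,\delta},1)$.
\EndIf
\State Use $T$ to compute a proper subsum $g$ of $f$, as in Claim~\ref{cla:diagonal}.
\State Return the union of \textsc{Decompose}$(g)$ and \textsc{Decompose}$(f-g)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:uni}
Algorithm~\ref{alg:uni} returns the reduced representation of $f$. It runs in time $\mathrm{poly}(d,\delta,B)$ over $\Q$, where $B$ is the bit complexity of the representation. Over a finite field of characteristic $p>2d\delta$ it runs in time $\mathrm{poly}(d,\delta,p,\log|\F|)$.
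\end{theorem}

\begin{proof}
By uniqueness, Step~\ref{step:base} returns exactly when $\rho=1$. When $\rho\ge2$, the map $T$ exists and is diagonal. This follows from Claims~\ref{cla:sound} and~\ref{cla:complete} if $r\le\delta$, and from Corollary~\ref{cor:V} otherwise. So the two recursive calls partition the summands into nonempty sets, and there are fewer than $2r$ calls in total.

Each call factors polynomially many univariate polynomials and solves polynomially many linear systems of polynomial size, over $\F$ or over $\F(x)$. Its input is a subsum of the original representation, so the bit complexity does not grow along the recursion.
\end{proof}

\section{Reconstruction of Multivariate Powering Circuits}\label{sec:multi}

Let $f=\sum_{i=1}^\rho\alpha_if_i^d$ be reduced, with $\rho\le r$ and each $f_i$ an $s$-sparse polynomial of degree at most $\delta$. If $\F$ is too small, we work in an extension of polynomial size. Let $\cI$ be the set from Theorem~\ref{thm:sparse}. Scalar multiples of the $f_i$ are $s$-sparse, so they are determined by their values on $\cI$. Hence the evaluation vectors of the $f_i$ are nonzero and pairwise non-proportional, and the construction of Section~\ref{sec:lines} applies. Let $\gamma$, $\Gamma$ and $\Lambda_{\sigma,\tau}$ be as there.

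\begin{algorithm}[ht]
\caption{Multivariate reconstruction}\label{alg:multi}
\begin{algorithmic}[1]
\State For all $\sigma,\tau\in\Gamma$, interpolate $f\circ\Lambda_{\sigma,\tau}$ and decompose it with Algorithm~\ref{alg:uni}.
\State Keep the pairs $(\sigma,\tau)$ that give the largest number of summands. Among them, keep those whose summands have nonzero and distinct values at $t=0$. Call these values \emph{labels}.\label{step:keep}
\State Fix a $\sigma$ for which at least $\delta|\cI|$ pairs $(\sigma,\tau)$ were kept.\label{step:anchor}
\ForAll{labels $\beta$ of this $\sigma$}
\State For each kept pair $(\sigma,\tau)$, take the summand $\alpha\,g(t)^d$ with label $\beta$, and record $g(1)/g(0)$ as the value at $\tau$.
\State Interpolate a polynomial of degree less than $\delta|\cI|$ through these values.
\State Evaluate it at the parameters at which $\gamma$ passes through $\cI$, and apply Theorem~\ref{thm:sparse} to obtain a polynomial $h_\beta$.
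\EndFor
\State Return $\sum_\beta\beta\,h_\beta^d$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
We analyze Algorithm~\ref{alg:multi}. Each $f\circ\Lambda_{\sigma,\tau}$ is a combination of at most $\rho$ $d$-th powers of polynomials in $P_\delta$. By Theorem~\ref{thm:uni}, we obtain its reduced representation. This has at most $\rho$ summands, and it has exactly $\rho$ if and only if the $f_i\circ\Lambda_{\sigma,\tau}$ are non-associate. In that case the summands are the polynomials $\alpha_i(f_i\circ\Lambda_{\sigma,\tau})^d$. By Lemma~\ref{lem:lines}, the pairs kept in Step~\ref{step:keep} are thus exactly the good pairs, and Step~\ref{step:anchor} succeeds.

Put $\va=\gamma(\sigma)$. The labels are the values $\beta_i=\alpha_if_i(\va)^d$, which do not depend on $\tau$. For the label $\beta_i$, the value recorded at $\tau$ is $f_i(\gamma(\tau))/f_i(\va)$. This is a polynomial in $\tau$ of degree less than $\delta|\cI|$, so the interpolation recovers it. Theorem~\ref{thm:sparse} then gives $h_{\beta_i}=f_i/f_i(\va)$, and
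\[
\beta_ih_{\beta_i}^d=\alpha_if_i^d.
\]
If an extension field was used, rescaling each $h_\beta$ to have leading coefficient $1$, and adjusting $\beta$ accordingly, gives a circuit over $\F$.

There are $\mathrm{poly}(n,s,d,\delta)$ lines. Over $\Q$ we take $\Gamma$ and the interpolation nodes of $\gamma$ to be small integers, so the restrictions have polynomial bit complexity. The running time follows from Theorems~\ref{thm:sparse} and~\ref{thm:uni}.
\end{proof}

\begin{remark}
Sparsity was used only through Theorem~\ref{thm:sparse}. Over a large enough field, the same proof applies to any class of inner polynomials that is closed under scalar multiples and has a deterministic non-adaptive reconstruction algorithm. This is the setting of the lifting theorems of \cite{KST26}. For such classes too, $d\ge5r^3$ suffices regardless of the degree of the inner polynomials.
\end{remark}

\begin{thebibliography}{BHKX22}

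\bibitem[BHKX22]{BHKX22}
M.~Bafna, J.-T. Hsieh, P.~K. Kothari, and J.~Xu.
Polynomial-time power-sum decomposition of polynomials.
In \emph{FOCS}, pages 956--967, 2022.

\bibitem[BLM$^+$26]{BLM26}
S.~Bhardwaj, F.~Lakhani, P.~Mukhopadhyay, R.~Saptharishi, P.~Shastri, and A.~K. Sinhababu.
Hitting sets from derivations: Waring rank and noncommutative ABPs.
arXiv:2609.34436, 2026.

\bibitem[BM86]{BM86}
W.~D. Brownawell and D.~W. Masser.
Vanishing sums in function fields.
\emph{Math. Proc. Cambridge Philos. Soc.}, 100:427--434, 1986.

\bibitem[CJKS13]{CJKS13}
S.~Chen, M.~Jaroschek, M.~Kauers, and M.~F. Singer.
Desingularization explains order-degree curves for Ore operators.
In \emph{ISSAC}, 2013.

\bibitem[Fla62]{Fla62}
H.~Flanders.
On spaces of linear transformations with bounded rank.
\emph{J. London Math. Soc.}, 37:10--16, 1962.

\bibitem[For15]{For15}
M.~A. Forbes.
Deterministic divisibility testing via shifted partial derivatives.
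In \emph{FOCS}, pages 451--465, 2015.

\bibitem[GK16]{GK16}
V.~Guruswami and S.~Kopparty.
Explicit subspace designs.
\emph{Combinatorica}, 36:161--185, 2016.

\bibitem[GKP17]{GKP17}
I.~Garc\'ia-Marco, P.~Koiran, and T.~Pecatte.
Reconstruction algorithms for sums of affine powers.
In \emph{ISSAC}, 2017.

\bibitem[GKS20]{GKS20}
A.~Garg, N.~Kayal, and C.~Saha.
Learning sums of powers of low-degree polynomials in the non-degenerate case.
In \emph{FOCS}, pages 889--899, 2020.

\bibitem[GS92]{GS92}
J.~von zur Gathen and V.~Shoup.
Computing Frobenius maps and factoring polynomials.
\emph{Comput. Complexity}, 2:187--224, 1992.

\bibitem[Kay12]{Kay12}
N.~Kayal.
An exponential lower bound for the sum of powers of bounded degree polynomials.
ECCC TR12-081, 2012.

\bibitem[KKPS15]{KKPS15}
N.~Kayal, P.~Koiran, T.~Pecatte, and C.~Saha.
Lower bounds for sums of powers of low degree univariates.
In \emph{ICALP}, 2015.

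\bibitem[KS01]{KS01}
A.~R. Klivans and D.~Spielman.
Randomness efficient identity testing of multivariate polynomials.
In \emph{STOC}, pages 216--223, 2001.

\bibitem[KST26]{KST26}
N.~Kaplan, A.~Shpilka, and Y.~Tal.
PIT and reconstruction for sums of powers.
arXiv:2611.07106, 2026.

\bibitem[LLL82]{LLL82}
A.~K. Lenstra, H.~W. Lenstra, and L.~Lov\'asz.
Factoring polynomials with rational coefficients.
\emph{Math. Ann.}, 261:515--534, 1982.

\bibitem[NS79]{NS79}
D.~J. Newman and M.~Slater.
Waring's problem for the ring of polynomials.
\emph{J. Number Theory}, 11:477--487, 1979.

\bibitem[ST26]{ST26}
A.~Shpilka and Y.~Tal.
Polynomial identity testing and reconstruction for depth-4 powering circuits of high degree.
arXiv:2602.20832, 2026.

\bibitem[Vol85]{Vol85}
J.~F. Voloch.
Diagonal equations over function fields.
\emph{Bol. Soc. Brasil. Mat.}, 16:29--39, 1985.

\bibitem[VW03]{VW03}
L.~N. Vaserstein and E.~R. Wheland.
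Vanishing polynomial sums.
\emph{Comm. Algebra}, 31:751--772, 2003.

\end{thebibliography}

\end{document}
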